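\documentclass{article}
\usepackage[a4paper,total={6.5in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Bias}{\mathbf B}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fh}{\hat f_\lambda}
\newcommand{\fs}{f^\star}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}

\title{How much rotationally invariant kernels can learn in high dimensions:\\ the sharp polynomial barrier}
\author{Claude}
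\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the effective dimension of the inputs grows like $n^\beta$, kernel ridge regression with a common rotationally invariant kernel can only learn polynomials of bounded degree. For general covariance matrices, the known bounds on this degree are $2\lfloor 2/\beta\rfloor$, or $\lfloor 2/\beta\rfloor$ for normalized inputs, and $\lfloor 4/(3\beta)\rfloor$ for inner product kernels on Gaussian data. The conjectured value is $\lfloor 1/\beta\rfloor$. We determine the sharp barrier, allowing any covariance matrix and any entry distribution with finite moments. For normalized inputs, the degree $\lfloor 1/\beta\rfloor$ holds simultaneously for all continuous rotationally invariant kernels. For unnormalized inputs, it holds for inner product kernels at every scaling, but it is false for the Laplace kernel. For RBF and neural tangent kernels we prove a barrier of degree $\lfloor 1/\beta\rfloor$ in the variables $(x,\|x\|^2)$, and show that the Laplace kernel attains it. The bounds are non-asymptotic and lose no logarithmic factor.
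\end{abstract}

\section{Introduction}

In fixed dimension, kernel ridge regression with a universal kernel can learn any function. In high dimensions it is far more limited. If $n$ inputs are drawn uniformly from a sphere of dimension $d\asymp n^\beta$, the estimator is essentially a polynomial of degree $\lfloor 1/\beta\rfloor$ \cite{GMMM21,MMM22}. The proofs of this fact use that the eigenfunctions of the kernel are known.

Donhauser, Wu and Yang \cite{DWY21} showed that this \emph{polynomial approximation barrier} does not require symmetric data. They allow any covariance matrix $\Sigma$ with $\tr(\Sigma)/\|\Sigma\|_\op\asymp n^\beta$. Their degree is $2\lfloor2/\beta\rfloor$ in general and $\lfloor 2/\beta\rfloor$ for inputs projected onto a sphere. They ask for tighter bounds and conjecture that no scaling of the kernel avoids the barrier. Kaushik, Romberg and Muthukumar \cite{KRM25} lowered the degree to $\lfloor 4/(3\beta)\rfloor$ for inner product kernels on Gaussian data, and left the conjectured value $\lfloor1/\beta\rfloor$ open. We therefore ask:
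\begin{center}
\emph{Is the barrier at degree $\lfloor 1/\beta\rfloor$ for every covariance matrix,\\ every rotationally invariant kernel and every scaling?}
\end{center}
The answer has three parts.
\begin{itemize}
\item For normalized inputs it is yes. No smoothness or non-degeneracy of the kernel is needed, and the kernel and ridge parameter may be chosen after seeing the data.
\item For unnormalized inputs it is yes for inner product kernels. For radial basis function (RBF) kernels at any scaling, and for all kernels in the main theorem of \cite{DWY21}, it is yes once $\|x\|^2$ is counted as an extra variable of degree one. This correction is necessary, since the Laplace kernel learns some polynomials of degree $2\lfloor 1/\beta\rfloor$.
\item For unnormalized inputs and an arbitrary rotationally invariant kernel, a weighted form of the barrier holds. An example shows that the weight cannot be removed.
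\end{itemize}

Section~\ref{sec:setting} describes the setting and earlier work. Section~\ref{sec:main} states the barrier, and Section~\ref{sec:examples} shows that it is sharp. All proofs are in the appendices.

\section{Problem setting}\label{sec:setting}

We write $\|\cdot\|$ for the Euclidean (Frobenius) norm of vectors and tensors, $\|\cdot\|_\op$ for the operator norm, $\|\cdot\|_{L_q}$ for the $L_q$ norm under the input distribution $\PP_X$, and $\circ$ for the Hadamard product. Kernels are always positive semi-definite.

\subsection{Kernel ridge regression}

Let $k$ be a kernel with reproducing kernel Hilbert space $\cH$. Given i.i.d.\ inputs $x_1,\dots,x_n\sim\PP_X$, labels $y\in\R^n$ and $\lambda\ge0$, the estimator is
\[
\fh=\sum_{i=1}^n\alpha_i\,k(x_i,\cdot),\qquad \alpha=(K+\lambda I)^{+}y,\qquad K_{il}=k(x_i,x_l),
\]
where $+$ denotes the pseudo-inverse. For $\lambda>0$ it minimizes $\sum_i(y_i-f(x_i))^2+\lambda\|f\|_\cH^2$. For $\lambda=0$ and invertible $K$ it is the minimum norm interpolator. If $\E[y_i\mid x_i]=\fs(x_i)$, the risk given the inputs is at least the bias
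\[
\Bias(\fh)=\|\E_y\fh-\fs\|_{L_2}^2 .
\]
Here $\E_y\fh$ is the estimator computed from the noiseless labels $\fs(x_i)$.

\subsection{Prior work on the degree of the barrier}

The degree $\lfloor1/\beta\rfloor$ is known for the uniform distribution on a sphere, a hypercube or a product of spheres \cite{GMMM21,GMMM20,MMM22}. For general covariances there are sharp approximations of the kernel matrix when $n\asymp d$ \cite{EK10} and, under Gaussian moment matching, when $n\asymp d^2$ \cite{PWZ24}. Finer descriptions of the risk are available in models with a computable spectrum. These include polynomial kernels on power-law Gaussian data \cite{WL25,RWL26} and product kernels \cite{ZLCL26}.

For general $\beta$ and $\Sigma$, the closest results are \cite{DWY21,KRM25}. The argument of \cite{DWY21} approximates the kernel entry by entry, which costs a factor of two in the degree. The bias bound of \cite{KRM25} covers Gaussian data, inner product kernels and ground truths that depend on a few linear projections. That paper also shows that approximating $K$ in operator norm by Hermite polynomials cannot go below degree $\lfloor4/(3\beta)\rfloor$. Our proof needs only a lower bound on $K$, and we make no claim about approximating $K$ in operator norm.

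\subsection{Our problem setting}

\paragraph{Data distribution}
Fix a law $\nu$ on $\R$ with mean zero, variance one and finite moments of all orders. This includes the Gaussian and bounded laws of \cite{DWY21}. Let $W\in\R^d$ have i.i.d.\ entries with law $\nu$. Let $\Sigma\succeq0$ be any matrix with $\|\Sigma\|_\op=1$, and let $D=\tr\Sigma\le d$ be the \emph{effective dimension}. Put
\[
Z=\Sigma^{1/2}W/\sqrt D,\qquad \Theta=Z/\|Z\|\quad(\Theta=e_1\text{ if }Z=0).
\]
The input is $X=\sqrt D\,Z$ in the \emph{covariance model} and $X=\sqrt D\,\Theta$ in the \emph{spherical model}. The direction $\Theta$ need not be uniform, and $d$ may be arbitrarily large compared with $D$. For $x\in\R^d$ we write $z=x/\sqrt D$ and $u=\|z\|^2-1$.

\paragraph{Polynomial spaces}
Fix an integer $m\ge0$. Let $\cP_m$ be the space of polynomials of degree at most $m$, and let
\[
\cR_m=\operatorname{span}\{\|x\|^{2a}p(x):\ a+\deg p\le m\}
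\]
be the space of polynomials of degree at most $m$ in $(x,\|x\|^2)$. Let $\cV_m$ consist of the Borel functions that agree with some element of $\cP_m$ on each sphere centered at the origin. Then $\cP_m\subset\cR_m\subset\cV_m\cap\cP_{2m}$. In the spherical model, $\cP_m$, $\cR_m$ and $\cV_m$ coincide.

\paragraph{Kernels}
By a \emph{rotationally invariant kernel} we mean a Borel kernel that satisfies $k(Ox,Ox')=k(x,x')$ for all orthogonal $O$ and is continuous on each product of two centered spheres. Let $Q_j$ be the Gegenbauer polynomial of degree $j$ for $\mathbb S^{d-1}$, with $Q_j(1)=1$. By Schoenberg's theorem \cite{Sch42}, the continuous invariant kernels on $\mathbb S^{d-1}$ are the combinations of the $Q_j(\theta^\top\theta')$ with summable non-negative coefficients. Applying this to the kernels $\sum_{i,l}c_ic_lk(r_i\theta,r_l\theta')$ and polarizing gives
\begin{equation}\label{eq:schoenberg}
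k(r\theta,r'\theta')=\sum_{j\ge0}a_j(r,r')\,Q_j(\theta^\top\theta'),
\end{equation}
where each $a_j$ is a Borel kernel on $[0,\infty)$ and $\sum_ja_j(r,r)<\infty$ (see also \cite{CBP21}). The mass of $k$ above degree $m$ is
\[
w(x)=\sum_{j>m}a_j(\|x\|,\|x\|).
\]

Our first theorem needs nothing more. The second concerns three classes of kernels. Fix $\delta\in(0,1/2]$ and let $S_0=\{x:|u|\le\delta\}$.
\begin{itemize}
\item[(K.1)] \emph{Inner product kernels.} On $S_0\times S_0$, $k(x,x')=\sum_jb_j(z^\top z')^j$ with $b_j\ge0$.
\item[(K.2)] \emph{RBF kernels.} $k(x,x')=\int e^{-\gamma\|z-z'\|^2}\mu(d\gamma)$ for a finite measure $\mu$ on $[0,\infty)$.
\item[(K.3)] \emph{Local power series of smoothness $s$}, for an integer $s>m$. On $S_0\times S_0$,
\begin{equation}\label{eq:series}
k(x,x')=\sum_{j\ge0}g_j(\|z\|^2,\|z'\|^2)\,(z^\top z')^j,
\end{equation}
with kernels $g_j$ that do not depend on $n$ or $d$. The function $v\mapsto\sum_jg_j(v,v)v^j$ is continuous, $g_j\in C^{s-j}$ for $j<s$, and $g_j(1,1)>0$ for some $j>m$.
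\end{itemize}
The $b_j$ and $\mu$ may depend on $n$ and $d$ in any way. Thus (K.1) and (K.2) allow every scaling $x\mapsto x/\sqrt\tau$, as long as the series in (K.1) converges. By \cite{Sch38}, (K.2) contains every continuous function of $\|x-x'\|$ that is a kernel in all dimensions. In particular it contains the Mat\'ern kernels and $\exp(-\|x-x'\|^\kappa)$ for $0<\kappa\le2$. Apart from the latter family, the kernels in the main theorem of \cite{DWY21} satisfy (K.3) with $m=\lfloor1/\beta\rfloor$, $s=\lfloor2/\beta\rfloor+1$ and small $\delta$. As shown there, they include the fully connected ReLU neural tangent kernel (NTK) of any depth.

\paragraph{Constants}
Fix $A>0$. The constants $c,C>0$ depend only on $m$, $A$, $\nu$ and $\delta$, and in case (K.3) also on the kernel.

\section{Main results}\label{sec:main}

\subsection{The barrier for arbitrary rotationally invariant kernels}

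\begin{theorem}[Sharp polynomial approximation barrier]\label{thm:all}
Let $n\le cD^{m+1}$. With probability at least $1-CD^{-A}$ over the inputs, the following hold simultaneously for all rotationally invariant kernels, all $\lambda\ge0$ and all $y\in\R^n$.
\begin{enumerate}
\item In the spherical model,
\[
\inf_{p\in\cP_m}\|\fh-p\|_{L_2}^2\le C\,\frac{\|y\|^2}{D^{m+1}} .
\]
\item In both models, if $w(x_i)+\lambda>0$ for all $i$, there is $p\in\cV_m$ such that (with $0/0=0$)
\[
\E_X\frac{(\fh(X)-p(X))^2}{w(X)}\le\frac{C}{D^{m+1}}\sum_{i=1}^n\frac{y_i^2}{w(x_i)+\lambda}.
\]
\end{enumerate}
\end{theorem}

For labels of constant size, the first bound is $O(n/D^{m+1})$. If $D\asymp n^\beta$, it tends to zero for $m=\lfloor1/\beta\rfloor$, also when $1/\beta$ is an integer.

\paragraph{Proof sketch}
Take the spherical model, where $w$ is constant. The terms of \eqref{eq:schoenberg} are not orthogonal in $L_2(\PP_X)$, but they are orthogonal in $\cH$, and we treat them one at a time. Iterating a Poincar\'e-type inequality $m+1$ times gains a factor $1/D$ at each step, and gives
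\[
\inf_{p\in\cP_m}\|\fh-p\|_{L_2}^2\le C\,w\,D^{-(m+1)}\|\fh\|_\cH^2 .
\]
Next, the matrices $(Q_j(\theta_i^\top\theta_l))_{il}$ formed from the input directions are at least $I/8$, for all $j>m$ at once. Hence $K\succeq wI/8$ and $\|\fh\|_\cH^2\le8\|y\|^2/w$. The kernel enters the two bounds only through $w$, which cancels. The full proof is in Appendix~\ref{app:all}.

\subsection{Polynomial barriers for unnormalized inputs}

For the usual kernels, the weight $w$ and the arbitrary radial dependence in $\cV_m$ can both be removed.

\begin{theorem}\label{thm:cov}
Consider the covariance model with $n\le cD^{m+1}$. Let $\cF=\cP_m$ in case (K.1) and $\cF=\cR_m$ in cases (K.2) and (K.3). In cases (K.1) and (K.2) put $s=2m+2$. With probability at least $1-CD^{-A}$ over the inputs, there is a set $S$ with $\PP_X(S^c)\le CD^{-A}$ such that, for all $\lambda\ge0$ and $y\in\R^n$,
\[
\inf_{p\in\cF}\|(\fh-p)\one_S\|_{L_2}^2\le C\,\frac{\|y\|^2}{D^{\min(m+1,\,s/2)}} .
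\]
In cases (K.1) and (K.2) this holds simultaneously for all kernels of the class. The indicator can be dropped in case (K.2). It can also be dropped in case (K.3) if $k$ is bounded by a constant on the support of $\PP_X$.
\end{theorem}

The set $S$ is needed only because (K.1) and (K.3) say nothing about $k$ outside $S_0$. It does not appear in the bound on the bias.

\begin{cor}[Lower bound on the bias]\label{cor:bias}
Let $D\asymp n^\beta$ for some $\beta>0$ and let $m=\lfloor1/\beta\rfloor$. Let $\mathcal K$ and $\cF$ be as in one of the following cases:
\begin{enumerate}
\item spherical model, $\mathcal K$ all rotationally invariant kernels, $\cF=\cP_m$;
\item covariance model, $\mathcal K$ the class (K.1), $\cF=\cP_m$;
\item covariance model, $\mathcal K$ the class (K.2), $\cF=\cR_m$;
\item covariance model, $\mathcal K$ a single kernel of type (K.3) with $s>2/\beta$, $\cF=\cR_m$.
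\end{enumerate}
If the ground truths $\fs=\fs_n$ are uniformly bounded, then almost surely as $n\to\infty$,
\[
\inf_{k\in\mathcal K}\ \inf_{\lambda\ge0}\ \Bias(\fh)\ \ge\ \inf_{p\in\cF}\|\fs-p\|_{L_2}^2-o(1).
\]
If the variables $\fs_n(X)^2$ are only uniformly integrable, the same holds in probability. In cases 1--3, the conclusions hold for any fixed $m$ with $n=o(D^{m+1})$.
\end{cor}

Theorem~\ref{thm:cov} and Corollary~\ref{cor:bias} are proved in Appendix~\ref{app:cov}.

\subsection{Discussion of theoretical results}

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
Degree & Kernels & Inputs & Scaling $\tau$ & Reference\\
\midrule
$\lfloor2/\beta\rfloor$ & (K.3), some RBF & spherical model & $\asymp D$; flat limit for RBF & \cite{DWY21}\\
$2\lfloor2/\beta\rfloor$ & (K.3), some RBF & covariance model & $\asymp D$; flat limit for RBF & \cite{DWY21}\\
$\lfloor4/(3\beta)\rfloor$ & inner product & Gaussian & $D$ & \cite{KRM25}\\
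\midrule
$\lfloor1/\beta\rfloor$ & all & spherical model & any & Theorem~\ref{thm:all}\\
$\lfloor1/\beta\rfloor$ & inner product & covariance model & any & Theorem~\ref{thm:cov}\\
$\lfloor1/\beta\rfloor$ in $(x,\|x\|^2)$ & RBF, ReLU NTK & covariance model & any & Theorem~\ref{thm:cov}\\
$\lfloor1/\beta\rfloor$ in $(x,\|x\|^2)$ & (K.3) & covariance model & $D$ & Theorem~\ref{thm:cov}\\
\bottomrule
\end{tabular}
\caption{Barriers for general covariance matrices with $D\asymp n^\beta$. A smaller degree is a stronger result.}
\label{tab}
\end{table}

\paragraph{Degree}
Table~\ref{tab} compares the results. Under the hypotheses of the main theorem of \cite{DWY21}, both of its conclusions (the bias bound and the $L_2$ approximation by a polynomial) now hold with $\lfloor1/\beta\rfloor$ in place of $\lfloor2/\beta\rfloor$. Case 2 of Corollary~\ref{cor:bias} brings the bias bound of \cite{KRM25} down to the conjectured degree, without Gaussian entries or structural assumptions on $\fs$.

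\paragraph{Scaling}
Cases 1--3 prove the scaling conjecture of \cite{DWY21} for all kernels on normalized inputs, and for inner product and RBF kernels in general. The ReLU NTK is homogeneous, so rescaling it only changes $\lambda$. Since the theorems are uniform in the labels, they also cover scalings chosen by cross-validation.

\section{Examples that attain the barrier}\label{sec:examples}

In the spherical model, the degree $\lfloor1/\beta\rfloor$ is attained by the uniform distribution \cite{GMMM21}. The examples below are in the covariance model with $\nu=\mathcal N(0,1)$. They are proved in Appendix~\ref{app:examples}.

\begin{theorem}\label{thm:sharp}
Let $m\ge1$, $\lambda\in[0,1]$ and $n\le cD^{m+1}$. In each of the following cases there is an event $\cG$ of probability at least $1-CD^{-A}$ such that $\E[\Bias(\fh)\one_\cG]\le CD^m/n$.
\begin{enumerate}
\item $\Sigma$ is arbitrary, $k(x,x')=\exp(x^\top x'/D)$ and $\fs(x)=\mathrm{He}_m(v^\top x)/\sqrt{m!}$. Here $v$ is a top unit eigenvector of $\Sigma$ and $\mathrm{He}_m$ is the Hermite polynomial.
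\item $\Sigma=I_d$, $k(x,x')=\exp(-\|x-x'\|/\sqrt d)$ and $\fs$ is any element of $\cR_m$ with $\|\fs\|_{L_2}=1$.
\end{enumerate}
\end{theorem}

In the first case $\fs$ has unit norm and is orthogonal to $\cP_{m-1}$. So for every covariance matrix, the barrier of degree $m-1$ holds for $n=o(D^m)$ and fails when $n$ is a large multiple of $D^m$.

In the second case all of $\cR_m$ is learned when $d^m\ll n\ll d^{m+1}$, so no smaller space can replace it. Moreover, $\cR_m$ contains the orthogonal polynomial of degree $m$ in $\|x\|^2$. This function is orthogonal to $\cP_{2m-1}$, because averaging an element of $\cP_{2m-1}$ over rotations gives a polynomial of degree less than $m$ in $\|x\|^2$. In terms of ordinary degree, the sharp barrier for RBF kernels is therefore $2\lfloor1/\beta\rfloor$.

Finally, for unnormalized inputs the bias bound does not extend to all rotationally invariant kernels, even with $\cF=\cV_m$. Hence the weight in Theorem~\ref{thm:all} cannot be dropped.

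\begin{prop}\label{prop:weight}
Let $\epsilon\in(0,1)$ and $\fs(x)=x_{(1)}$. There are covariance matrices with $D=n^2$ (so that $\lfloor1/\beta\rfloor=0$) and rotationally invariant kernels such that $\inf_{p\in\cV_0}\|\fs-p\|_{L_2}=1$, but $\PP(\Bias(\hat f_0)\le\epsilon)\to1$.
\end{prop}

\section{Conclusion and future work}

The degree found for the uniform distribution on the sphere is the correct barrier for general covariances, with $d$ replaced by the effective dimension. On normalized inputs, no choice of rotationally invariant kernel changes this. On unnormalized inputs, the usual kernels gain at most the one extra variable $\|x\|^2$.

\paragraph{Future work}
Our bounds depend on $\Sigma$ only through $D$. They do not say which elements of $\cP_m$ or $\cR_m$ are learned for a given spectrum, which calls for risk formulas like those of \cite{RWL26} for general kernels. Also, independence of the entries enters Theorem~\ref{thm:all} only through Lemmas~\ref{lem:conc} and~\ref{lem:degree}, so any extension of these lemmas to dependent entries extends the theorem.

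\appendix

\section{Proof of Theorem~\ref{thm:all}}\label{app:all}

Throughout the appendices we assume that $D$ exceeds a large constant, since otherwise the probability bounds are void. Let $U=\|Z\|^2-1$, and let primes on random vectors denote independent copies. We use three lemmas, which are proved in Appendix~\ref{app:tech}.

\begin{lemma}[Concentration]\label{lem:conc}
Let $q\ge2$ and let $v$ be a unit vector. The $L_q$ norms of $U$, $v^\top Z$, $Z^\top Z'$ and $\Theta^\top\Theta'$ are at most $C_qD^{-1/2}$. If $F\in C^2(\R^d)$ satisfies $\|\nabla F\|\le1$ and $\|\nabla^2F\|_\op\le1$, then
\[
\PP\big(|F(Z)-\E F(Z)|>D^{-1/4}\big)\le C_qD^{-q}.
\]
\end{lemma}

\begin{lemma}[Degree reduction]\label{lem:degree}
Let $Y$ be one of $Z$, $\Theta$ and $(Z,U)$, and let $j>m$. There is a linear map $T\mapsto p_T$ from tensors of order $j$ to polynomials of degree at most $m$ such that
\[
\E\big(\langle T,Y^{\otimes j}\rangle-p_T(Y)\big)^2\le C_jD^{-(m+1)}\|T\|^2,
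\qquad |p_T(v)|\le C_jD^{-1/4}\|T\|(1+\|v\|)^m\ \text{ for all }v .
\]
\end{lemma}

\begin{lemma}[Gram matrices]\label{lem:gram}
Let $\psi,\psi_1,\dots,\psi_n$ be i.i.d.\ vectors in a Euclidean space, and let $\eta,\varpi>0$ and $0<\varepsilon\le1/16$. Suppose that $\E\psi\psi^\top\preceq\eta I$, that $\PP(\|\psi\|^2<3/4)\le\varpi$, and that
\[
\PP\big(\psi^\top M\psi>\eta\tr M+\varepsilon\|M\|_\op\big)\le\varpi\qquad\text{for every }M\succeq0 .
\]
For each integer $q\ge2$ there are $c_q,C_q>0$, depending only on $q$, with the following property. If $n\eta\le c_q$, then $(\psi_i^\top\psi_l)_{il}\succeq I/8$ with probability at least $1-4n\varpi-C_qn^2\varepsilon^{q/3}$.
\end{lemma}

\paragraph{A cutoff}
Fix a smooth function $\chi:\R\to[0,1]$ that equals $1$ on $[1/2,3/2]$ and vanishes outside $[1/4,2]$. For each $Y$ in Lemma~\ref{lem:degree} we have $\chi(\|Z\|^2)Y=\Psi(Z)$ for a smooth map $\Psi$. Its derivatives satisfy, with constants free of $d$,
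\begin{equation}\label{eq:cutoff}
\|\Psi(z)\|\le C,\qquad\|\Psi'(z)h\|\le C\|h\|,\qquad\|\Psi''(z)[h,h]\|\le C\|h\|^2 .
\end{equation}
By Lemma~\ref{lem:conc}, $\PP(\Psi(Z)\ne Y)\le\PP(|U|>1/2)\le C_qD^{-q}$ for every $q$.

\subsection{Two facts about Gegenbauer polynomials}

We use standard properties of spherical harmonics \cite{AH12}. Let $\Pi_j$ be the orthogonal projection onto symmetric traceless tensors of order $j$. The function $\theta\mapsto\langle\theta^{\otimes j},\Pi_j\theta'^{\otimes j}\rangle$ is a spherical harmonic of degree $j$, invariant under the orthogonal maps fixing $\theta'$. It therefore equals $\|\Pi_je_1^{\otimes j}\|^2Q_j(\theta^\top\theta')$. The real part of $(e_1+\mathrm ie_2)^{\otimes j}$ is symmetric and traceless, has norm at most $2^{j/2}$, and has inner product $1$ with $e_1^{\otimes j}$. Hence $\|\Pi_je_1^{\otimes j}\|\ge2^{-j/2}$. With $H_j=\Pi_j/\|\Pi_je_1^{\otimes j}\|$ we obtain
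\begin{equation}\label{eq:G1}
Q_j(\theta^\top\theta')=\langle H_j\theta^{\otimes j},H_j\theta'^{\otimes j}\rangle,\qquad\|H_j\|_\op^2\le2^j .
\end{equation}

Laplace's formula states that $Q_j(t)=\E(t+\mathrm i\sqrt{1-t^2}\,\xi)^j$, where $\xi$ is a coordinate of a uniform point on $\mathbb S^{d-2}$. The base has modulus at most $\min(1,|t|+|\xi|)$. So $|Q_j(t)|\le C_J(|t|+d^{-1/2})^J$ for all $j\ge J$. Since $d\ge D$, Lemma~\ref{lem:conc} gives
\begin{equation}\label{eq:G2}
\E\sup_{j\ge J}Q_j(\Theta^\top\Theta')^2\le C_JD^{-J}.
\end{equation}

\subsection{Bounds that are uniform in the degree}

Write $x_i=r_i\theta_i$, where $r_i=\|x_i\|$ and the $\theta_i$ are i.i.d.\ copies of $\Theta$. Let $\bQ_j=(Q_j(\theta_i^\top\theta_l))_{il}$.

\begin{prop}\label{prop:approx}
For all $j>m$, all unit vectors $\theta_1,\dots,\theta_n$ and all $b\in\R^n$, there is $p\in\cP_m$ with
\[
\E_\Theta\Big(\sum_ib_iQ_j(\theta_i^\top\Theta)-p(\Theta)\Big)^2\le CD^{-(m+1)}\,b^\top\bQ_jb .
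\]
The constant does not depend on $j$, and for $j\ge2m+2$ one can take $p=0$.
\end{prop}

\begin{proof}
Let $\phi=H_j\Theta^{\otimes j}$ and $h=\sum_ib_iH_j\theta_i^{\otimes j}$. By \eqref{eq:G1}, the sum equals $\langle h,\phi\rangle$ and $\|h\|^2=b^\top\bQ_jb$. For $j<2m+2$, apply Lemma~\ref{lem:degree} to $T=H_jh$. For $j\ge2m+2$, use \eqref{eq:G2} with $J=2m+2$:
\[
\E\langle h,\phi\rangle^2\le\|h\|^2\,\|\E\phi\phi^\top\|=\|h\|^2\big(\E Q_j(\Theta^\top\Theta')^2\big)^{1/2}\le CD^{-(m+1)}\|h\|^2.\qedhere
\]
\end{proof}

The next proposition says that the high degree part of the kernel acts as a ridge. This effect is central to \cite{EK10,GMMM21,MMM22}, and \cite{KNH24} proves related eigenvalue bounds for isotropic data.

\begin{prop}\label{prop:eigen}
If $n\le cD^{m+1}$, then with probability at least $1-CD^{-A}$ we have $\bQ_j\succeq I/8$ for all $j>m$.
\end{prop}

\begin{proof}
Fix an integer $J\ge2m+2+A$. By \eqref{eq:G2}, $\E\sup_{j\ge J}\|\bQ_j-I\|^2\le Cn^2D^{-J}\le CD^{-A}$. Markov's inequality then handles all $j\ge J$ together. By a union bound it remains to treat a single $j$ with $m<j<J$. Let $\phi=H_j\Theta^{\otimes j}$. This is a unit vector, and $\bQ_j$ is the Gram matrix of $n$ independent copies of it.

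\emph{Step 1: removing the large directions.}
Define $\phi_1$ by $\langle T,\phi_1\rangle=p_{H_jT}(\Theta)$ for all $T$, and let $\phi_2=\phi-\phi_1$. By Lemma~\ref{lem:degree},
\[
\|\phi_1\|^2\le\epsilon_0:=CD^{-1/2},\qquad \E\phi_2\phi_2^\top\preceq\eta_0I,\quad\eta_0:=CD^{-(m+1)}.
\]
Let $\Pi$ project onto the eigenvectors of $\E\phi_1\phi_1^\top$ with eigenvalue above $\eta_0$. Its rank is at most $\epsilon_0/\eta_0$. With $\psi=(I-\Pi)\phi$, it follows that
\[
\E\|\Pi\phi\|^2\le2\epsilon_0+2\eta_0\operatorname{rank}\Pi\le4\epsilon_0,\qquad\E\psi\psi^\top\preceq4\eta_0I .
\]

\emph{Step 2: quadratic forms.}
Let $M\succeq0$ with $\|M\|_\op\le1$, and let $\Psi$ be the cutoff map of $\Theta$. By \eqref{eq:cutoff}, the function $F(z)=\|M^{1/2}H_j\Psi(z)^{\otimes j}\|^2$ has $\|\nabla F\|\le C$ and $\|\nabla^2F\|_\op\le C$. Also $F(Z)\le\phi^\top M\phi$, with equality if $|U|\le1/2$. Lemma~\ref{lem:conc} gives, for every $q$,
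\[
\PP\big(\phi^\top M\phi>\E\phi^\top M\phi+CD^{-1/4}\big)\le C_qD^{-q}.
\]
Apply this to $\Pi$, using $\|\psi\|^2=1-\|\Pi\phi\|^2$, and to the matrices $(I-\Pi)M(I-\Pi)$. We find that $\psi$ satisfies the hypotheses of Lemma~\ref{lem:gram} with $\eta=4\eta_0$, $\varepsilon=CD^{-1/4}$ and $\varpi=CD^{-J}$. By that lemma with $q=12J$, the Gram matrix of the projected vectors is at least $I/8$ with probability $1-CD^{-A}$. The matrix $\bQ_j$ dominates this Gram matrix.
\end{proof}

\subsection{Conclusion of the proof}

We work on the event of Proposition~\ref{prop:eigen}, which does not involve $k$, $\lambda$ or $y$. Let $\mathbf A_j=(a_j(r_i,r_l))_{il}\succeq0$. By \eqref{eq:schoenberg} and the Schur product theorem,
\[
K=\sum_{j\ge0}\mathbf A_j\circ\bQ_j\succeq\frac18\sum_{j>m}\mathbf A_j\circ I=\frac18\operatorname{diag}\big(w(x_i)\big).
\]
Under the assumption of the second statement, therefore,
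\begin{equation}\label{eq:norm}
\alpha^\top K\alpha\le y^\top(K+\lambda I)^{-1}y\le8\sum_i\frac{y_i^2}{w(x_i)+\lambda}.
\end{equation}

Write $a_j(r,r')=\langle\rho_j(r),\rho_j(r')\rangle$ with a feature map $\rho_j$, and put
\[
F_j(\theta)=\sum_i\alpha_i\,\rho_j(r_i)\,Q_j(\theta_i^\top\theta),\qquad\text{so that}\qquad\fh(r\theta)=\sum_{j\ge0}\langle\rho_j(r),F_j(\theta)\rangle .
\]
For $j>m$, apply Proposition~\ref{prop:approx} to each coordinate of $F_j$ in an orthonormal basis of the span of the $\rho_j(r_i)$. This gives a polynomial $P_j$ of degree at most $m$, with values in that span, such that
\[
\E\|F_j(\Theta)-P_j(\Theta)\|^2\le CD^{-(m+1)}\,\alpha^\top(\mathbf A_j\circ\bQ_j)\alpha .
\]
We take $P_j=0$ for $j\ge2m+2$, and set $P_j=F_j$ for $j\le m$. Then $p(r\theta)=\sum_j\langle\rho_j(r),P_j(\theta)\rangle$, with $\theta=e_1$ at the origin, defines an element of $\cV_m$. By the Cauchy--Schwarz inequality,
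\[
(\fh(X)-p(X))^2\le w(X)\sum_{j>m}\|F_j(\Theta)-P_j(\Theta)\|^2 .
\]
The last sum has expectation at most $CD^{-(m+1)}\alpha^\top K\alpha$. Together with \eqref{eq:norm}, this proves the second statement.

In the spherical model $w$ is constant. If $w>0$, the first statement follows from the second. If $w=0$, then $\fh\in\cP_m$ on the sphere. \qed

\section{Proofs for unnormalized inputs and for the bias}\label{app:cov}

\subsection{Proof of Theorem~\ref{thm:cov}}

\paragraph{Step 1: the kernel matrix}
In all three cases $k$ has an expansion \eqref{eq:series} on $S_0\times S_0$. We first find a number $w_*$ such that $\sum_{j>m}g_j(v,v)v^j\ge w_*$ whenever $|v-1|\le\delta$.
\begin{itemize}
\item In case (K.1), $g_j=b_j$ and we take $w_*=\sum_{j>m}b_j2^{-j}$.
\item In case (K.2), $g_j(v,v')=\int e^{-\gamma(v+v')}(2\gamma)^j/j!\,\mu(d\gamma)$. The sum equals $\int\PP(\mathrm{Poisson}(2\gamma v)>m)\,\mu(d\gamma)$. Since $2v\ge1$, we can take $w_*=c\int\min(1,\gamma)^{m+1}\mu(d\gamma)$.
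\item In case (K.3), the sum is continuous in $v$ and positive at $v=1$. After decreasing $\delta$, we can take for $w_*$ a positive constant.
\end{itemize}
If $w_*=0$, then $\fh\in\cP_m$ on $S_0$ in case (K.1), and $\fh$ is constant in case (K.2). So assume $w_*>0$.

We work on the event that all $x_i$ lie in $S_0$ and $\bQ_{m+1}\succeq I/8$. It has probability at least $1-CD^{-A}$ by Lemma~\ref{lem:conc} and Proposition~\ref{prop:eigen}. By \eqref{eq:G1}, the matrix $((\theta_i^\top\theta_l)^{m+1})_{il}$ is at least $2^{-(m+1)}\bQ_{m+1}\succeq cI$. For $j>m$, the contribution of the $j$-th term of \eqref{eq:series} to $K$ is the Hadamard product of this matrix with a positive semi-definite one. The latter has diagonal entries $g_j(\|z_i\|^2,\|z_i\|^2)\|z_i\|^{2j}$. Hence
\begin{equation}\label{eq:Kcov}
K\succeq cw_*I,\qquad\|\fh\|_\cH^2=\alpha^\top K\alpha\le C\|y\|^2/w_*,\qquad\|\alpha\|\le C\|y\|/w_* .
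\end{equation}

\paragraph{Step 2: inner product kernels}
Let $S=\{x\in S_0:\max_i|z_i^\top z|\le1/2\}$. By Lemma~\ref{lem:conc}, $\PP_X(S^c)\le CD^{-A}$. On $S$ we have $\fh=\sum_j\langle T_j,z^{\otimes j}\rangle$ with $T_j=b_j\sum_i\alpha_iz_i^{\otimes j}$. The terms with $j\le m$ lie in $\cP_m$.

For $m<j<s=2m+2$ we have $b_j\le2^jw_*$, so $\|T_j\|^2\le b_j\,\alpha^\top K\alpha\le C\|y\|^2$. By Lemma~\ref{lem:degree} with $Y=Z$, each of these terms is within squared distance $C\|y\|^2D^{-(m+1)}$ of $\cP_m$.

For $|t|\le1/2$ we have $|\sum_{j\ge s}b_jt^j|\le w_*|2t|^s$. The squared $L_2$ norm on $S$ of the remaining terms is thus at most
\[
\|\alpha\|^2w_*^2\sum_i\E_Z(2z_i^\top Z)^{2s}\le C\|y\|^2nD^{-s}\le C\|y\|^2D^{-(m+1)} .
\]
This proves case (K.1).

\paragraph{Step 3: a Taylor expansion}
Take $S=\R^d$ in case (K.2). In case (K.3) take $S=S_0$, or the support of $\PP_X$ if $k$ is bounded there. With $t=z^\top z'$, we claim that there are coefficients $c_{abj}$ such that on $S\times S$,
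\begin{equation}\label{eq:taylor}
\Big|k(x,x')-\sum_{a+b+j<s}c_{abj}\,u^au'^bt^j\Big|\le Cw_*(|u|+|u'|+|t|)^s,
\end{equation}
and $|c_{abj}|\le Cw_*$ whenever $a+b+j>m$.

In case (K.2), $\|z-z'\|^2=2+h$ with $h=u+u'-2t\ge-2$. The $l$-th Taylor coefficient of $h\mapsto e^{-\gamma(2+h)}$ at $0$ has modulus $e^{-2\gamma}\gamma^l/l!\le\min(1,\gamma)^l$. The remainder after degree $s-1$ is at most $C\min(1,\gamma)^s|h|^s$. If $\gamma\le1$ or $h\ge-1$, this follows from Lagrange's formula. Otherwise $1<|h|\le2$, and both the function and its Taylor polynomial are bounded by $C$. Integrating over $\mu$ proves the claim.

In case (K.3), expand each $g_j$ with $j<s$ at $(1,1)$ up to degree $s-j-1$. For the other terms, put $v=\|z\|^2$ and $v'=\|z'\|^2$. Since the $g_j$ are kernels and $|t|\le\sqrt{vv'}$,
\[
\sum_{j\ge s}|g_j(v,v')t^j|\le\Big(\frac{|t|}{\sqrt{vv'}}\Big)^s\sum_j\big(g_j(v,v)v^j\big)^{1/2}\big(g_j(v',v')v'^j\big)^{1/2}\le C|t|^s .
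\]
This gives \eqref{eq:taylor} on $S_0\times S_0$. Outside this set $|u|+|u'|\ge\delta$, so \eqref{eq:taylor} holds wherever $k$ is bounded.

\paragraph{Step 4: duality}
The distance $\inf_{p\in\cR_m}\|(\fh-p)\one_S\|_{L_2}$ is the supremum of $\E[\varphi(X)\fh(X)]$ over unit vectors $\varphi\in L_2$ that vanish outside $S$ and are orthogonal to $\cR_m$. As $k$ is bounded on $S\times S$, the reproducing property gives
\[
\E[\varphi(X)\fh(X)]^2\le\|\fh\|_\cH^2\;\E[\varphi(X)k(X,X')\varphi(X')].
\]
Insert \eqref{eq:taylor}. By Lemma~\ref{lem:conc}, the remainder contributes at most $Cw_*D^{-s/2}$ to the last expectation. The monomial $u^au'^bt^j$ contributes $c_{abj}\langle M_{a,j},M_{b,j}\rangle$, where $M_{a,j}=\E[\varphi(X)U^aZ^{\otimes j}]$.

If $a+j\le m$, then $M_{a,j}=0$. In particular the monomials with $a+b+j\le m$ contribute nothing. If $a+j>m$, let $Y=(Z,U)$ and note that $U^a\langle T,Z^{\otimes j}\rangle=\langle T\otimes e_{d+1}^{\otimes a},Y^{\otimes(a+j)}\rangle$. Since $\varphi$ is orthogonal to polynomials of degree at most $m$ in $Y$, Lemma~\ref{lem:degree} gives $\|M_{a,j}\|^2\le CD^{-(m+1)}$. Altogether,
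\[
\E[\varphi(X)k(X,X')\varphi(X')]\le Cw_*D^{-\min(m+1,\,s/2)},
\]
and \eqref{eq:Kcov} completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:bias}}

We use the following standard form of hypercontractivity (see \cite{MOO10}), which is proved in Appendix~\ref{app:tech} for completeness.

\begin{lemma}\label{lem:hyper}
Every polynomial $p$ of degree at most $2m$ in $W$ satisfies $\|p\|_{L_4}\le C\|p\|_{L_2}$.
\end{lemma}

In all cases $n=o(D^{m+1})$, and in case 4 also $n=o(D^{s/2})$. Take $A=2m+2$, so that $D^{-A}=O(n^{-2})$. By the Borel--Cantelli lemma, the events of Theorems~\ref{thm:all} and~\ref{thm:cov} almost surely hold for all large $n$.

Apply these theorems to $y_i=\fs(x_i)$. For each $k\in\mathcal K$ and $\lambda\ge0$ we get $p\in\cF$ with $\|(\E_y\fh-p)\one_S\|_{L_2}\le\epsilon_n$, where $\epsilon_n^2=o(1)\|y\|^2/n$ does not depend on $k$ or $\lambda$. In case 1 there is no indicator, and the triangle inequality suffices. In the other cases, Lemma~\ref{lem:hyper} gives $\|p\one_{S^c}\|_{L_2}\le\zeta_n\|p\|_{L_2}$ with $\zeta_n=CD^{-A/4}$. Therefore
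\[
\Bias(\fh)^{1/2}\ge\|(\fs-p)\one_S\|_{L_2}-\epsilon_n
\ge(1-\zeta_n)\|\fs-p\|_{L_2}-\zeta_n\|\fs\|_{L_2}-\|\fs\one_{S^c}\|_{L_2}-\epsilon_n .
\]
Uniform integrability gives $\|\fs\|_{L_2}=O(1)$ and $\|\fs\one_{S^c}\|_{L_2}\to0$. Finally, $\|y\|^2/n$ is bounded if the $\fs_n$ are uniformly bounded, and it is bounded in probability in general. \qed

\section{Proofs for the examples}\label{app:examples}

\subsection{Proof of Theorem~\ref{thm:sharp}}

\paragraph{A leave-one-out bound}
We may assume $A\ge2m+4$. For both kernels, $w_*$ in \eqref{eq:Kcov} is a positive constant. Let $\cG$ be the event that all $x_i$ lie in $S_0$ and $K\succeq cw_*I$. Add the test point $x_{n+1}=X$, and define $K_+$ and $\cG_+\subset\cG$ in the same way for the $n+1$ points. Both events have probability at least $1-CD^{-A}$.

Let $M=K_++\lambda I$ and $\alpha^+=M^{-1}(\fs(x_i))_{i\le n+1}$. By block inversion, the error at $x_i$ of the noiseless estimator trained on the other $n$ points is $\Delta_i=\alpha^+_i/(M^{-1})_{ii}$. On $\cG_+$ we have $|\Delta_i|\le M_{ii}|\alpha^+_i|\le C|\alpha_i^+|$. For any $f\in\cH$, the vector $\mathbf f=(f(x_i))_{i\le n+1}$ satisfies $\|M^{-1}\mathbf f\|^2\le C\,\mathbf f^\top K_+^{-1}\mathbf f\le C\|f\|_\cH^2$ on $\cG_+$. Splitting $\fs=f+(\fs-f)$ and using exchangeability,
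\[
\E[\Delta_{n+1}^2\one_{\cG_+}]\le\frac{C}{n+1}\E[\|\alpha^+\|^2\one_{\cG_+}]\le C\Big(\frac{\|f\|_\cH^2}{n}+\|\fs-f\|_{L_2}^2\Big).
\]

On $\cG$, \eqref{eq:Kcov} gives $\Delta_{n+1}^2\le2\fs(X)^2+Ck(X,X)\sum_{i\le n}\fs(x_i)^2$. The right side has $L_2$ norm at most $Cn$, by Lemma~\ref{lem:hyper} and because $\E k(X,X)^2\le\E e^{2\|Z\|^2}\le C$ for Gaussian data with $D\ge8$. So $\cG\setminus\cG_+$ contributes at most $CnD^{-A/2}\le C/D$ to $\E[\Delta_{n+1}^2\one_\cG]=\E[\Bias(\fh)\one_\cG]$. Since $1/D\le CD^m/n$, it suffices to find $f\in\cH$ with
\begin{equation}\label{eq:goal}
\|f\|_\cH^2\le CD^m,\qquad\|\fs-f\|_{L_2}^2\le C/D .
\end{equation}

\paragraph{The exponential inner product kernel}
The function $(v^\top x)^j$ has squared Hilbert norm $j!D^j$. Hence $f=\fs$ satisfies \eqref{eq:goal}.

\paragraph{The Laplace kernel}
A homogeneous polynomial of degree $j$ is a sum of terms $\|z\|^{2b}$ times a harmonic homogeneous polynomial of degree $j-2b$. So we can write
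\[
\fs=\sum_{a+j\le m}u^a\langle T_{a,j},z^{\otimes j}\rangle
\]
with symmetric traceless tensors $T_{a,j}$. Here $\Theta$ is uniform and independent of $U$, and harmonics of different degrees are orthogonal. For symmetric traceless $T$ we have $\E\langle T,\Theta^{\otimes j}\rangle^2=j!\|T\|^2/(d(d+2)\cdots(d+2j-2))$. Thus
\[
1=\|\fs\|_{L_2}^2\ge c\sum_jd^{-j}\,\E\Big[(1+U)^j\Big\|\sum_aU^aT_{a,j}\Big\|^2\Big]\ge c\sum_{a,j}d^{-j-a}\|T_{a,j}\|^2 .
\]
The last step holds for large $d$, because the matrix $(\E[(1+U)^j(\sqrt d\,U)^{a+b}])_{a,b\le m}$ converges to the moment matrix of $\mathcal N(0,2)$, which is positive definite. Hence $\|T_{a,j}\|^2\le Cd^m$.

The Laplace kernel is of type (K.2) with $\mu(d\gamma)=(4\pi)^{-1/2}\gamma^{-3/2}e^{-1/(4\gamma)}d\gamma$. It has the features $e^{-\gamma(1+u)}((2\gamma)^j/j!)^{1/2}z^{\otimes j}$, indexed by $(\gamma,j)$, and the density of $\mu$ is bounded below on $[1,2]$. So for $\varphi\in L_2[1,2]$ and $j\le m$, the function $\langle T,z^{\otimes j}\rangle\int_1^2\varphi(\gamma)e^{-\gamma u}d\gamma$ lies in $\cH$, with norm at most $C\|T\|\|\varphi\|_{L_2[1,2]}$.

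Choose polynomials $\varphi_a$ with $\int_1^2\varphi_a(\gamma)(-\gamma)^l/l!\,d\gamma=\one_{l=a}$ for $0\le a,l\le m$. Since $u\ge-1$,
\[
\Big|\int_1^2\varphi_a(\gamma)e^{-\gamma u}d\gamma-u^a\Big|\le C|u|^{m+1}.
\]
Replace each $u^a$ in $\fs$ by this integral. The resulting function $f$ has $\|f\|_\cH^2\le Cd^m$ and, by Lemma~\ref{lem:conc}, $\|\fs-f\|_{L_2}^2\le Cd^md^{-(m+1)}$. This is \eqref{eq:goal}. \qed

\subsection{Proof of Proposition~\ref{prop:weight}}

Let $D=n^2$ and $\Sigma=\operatorname{diag}(1,\sigma,\dots,\sigma)$ with $\sigma=(D-1)/(d-1)$. By symmetry, $x_{(1)}$ is orthogonal to all radial functions in $L_2$. Choose $R$ such that $\rho:=\E[\xi^2\one_{|\xi|>R}]=\epsilon/2$ for $\xi\sim\mathcal N(0,1)$, and put
\[
k(x,x')=b(x)b(x')\,x^\top x',\qquad b(x)=\begin{cases}1,&\|x\|^2\le D-1+R^2,\\ \rho/n,&\text{otherwise.}\end{cases}
\]
Let $\xi_i$ be the first coordinate of $x_i$. The noiseless interpolator is $b(x)\,v^\top x$, where $v$ is the minimum norm solution of $v^\top x_i=\xi_i/b(x_i)$, $i\le n$.

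Fix $n\ge2$ and let $d\to\infty$; all limits are in probability. We have $x_i^\top x_l\to\xi_i\xi_l+(D-1)\one_{i=l}$. Hence $b(x_i)\to b_i$, where $b_i=1$ if $|\xi_i|\le R$ and $b_i=\rho/n$ otherwise. Also $\|v\|$ is bounded in probability, and
\[
v_{(1)}\to\kappa_n:=\frac{\sum_i\xi_i^2/b_i}{D-1+\sum_i\xi_i^2}.
\]
The other coordinates of $v$ contribute a function of squared $L_2$ norm at most $\sigma\|v\|^2\to0$. Therefore
\[
\Bias(\hat f_0)\to(1-\kappa_n)^2(1-\rho)+(1-\kappa_n\rho/n)^2\rho .
\]
As $n\to\infty$, the law of large numbers gives $\kappa_n\to1$, so the right side tends to $\rho=\epsilon/2$. It remains to let $d$ grow fast enough with $n$. \qed

\section{Technical lemmas}\label{app:tech}

Let $\sigma_1,\dots,\sigma_d$ be the columns of $\Sigma^{1/2}/\sqrt D$, so that $Z=\sum_iW_i\sigma_i$. Then
\begin{equation}\label{eq:cols}
\sum_i\sigma_i\sigma_i^\top\preceq I/D,\qquad\|\sigma_i\|^2\le1/D,\qquad\sum_i\|\sigma_i\|^2=1 .
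\end{equation}
Let $W'$ be an independent copy of $W$, and let $\E'$ denote expectation over $W'$. Put $\Delta_i=W_i'-W_i$ and $Z^{(i)}=Z+\Delta_i\sigma_i$.

\subsection{Proof of Lemma~\ref{lem:conc}}

Whittle's inequalities \cite{Whi60} state that $\|b^\top W\|_{L_q}\le C_q\|b\|$ and $\|W^\top MW-\tr M\|_{L_q}\le C_q\|M\|$ for all vectors $b$ and matrices $M$. As $\|\Sigma\|^2\le D$, they give the bounds for $v^\top Z$ and $U$. Conditioning on $Z'$ gives the bound for $Z^\top Z'$. Distinguishing whether $\|Z\|\ge1/2$, we have $|v^\top\Theta|\le2|v^\top Z|+2|U|$. Conditioning on $\Theta'$ then gives the bound for $\Theta^\top\Theta'$.

For the last claim, \cite[Theorem 2]{BBLM05} gives
\[
\|F(Z)-\E F(Z)\|_{L_q}^2\le Cq\|V\|_{L_{q/2}},\qquad V=\sum_i\E'\big(F(Z^{(i)})-F(Z)\big)^2 .
\]
By Taylor's formula, \eqref{eq:cols} and the inequality $W_i^2\le D^{1/4}+W_i^{10}/D$,
\[
V\le C\sum_i\Big[(1+W_i^2)(\sigma_i^\top\nabla F(Z))^2+(1+W_i^4)\|\sigma_i\|^4\Big]\le CD^{-3/4}+\frac CD\sum_i\|\sigma_i\|^2(1+W_i^{10}).
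\]
So $\|F(Z)-\E F(Z)\|_{L_q}\le C_qD^{-3/8}$ for every $q\ge2$. Markov's inequality with exponent $8q$ finishes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:degree}}

We iterate a Poincar\'e inequality after centering the derivatives, as in work on higher order concentration \cite{AW15,BGS19}. The law $\nu$ may be discrete, so we first need a substitute for that inequality. Let $\tilde Y=\Psi(Z)$ as in \eqref{eq:cutoff}. Constants may depend on $j$.

\paragraph{Step 1: a variance inequality}
We claim that every polynomial $g$ of degree at most $j$ satisfies
\begin{equation}\label{eq:poincare}
\operatorname{Var}g(\tilde Y)\le C\sum_{l=1}^jD^{-l}\,\E\|\nabla^lg(\tilde Y)\|^2 .
\end{equation}
Let $h_i=\Psi(Z^{(i)})-\Psi(Z)$, and let $V_i$ be the variance of $g(\tilde Y)$ given all entries except $W_i$. Whatever the value of $W_i$, we have $V_i\le\E'(g(\tilde Y+h_i)-g(\tilde Y))^2$. Moreover $V_i$ is independent of $W_i$, and $\PP(|W_i|\le2)\ge3/4$. The Efron--Stein inequality and the finite Taylor expansion of $g$ give
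\[
\operatorname{Var}g(\tilde Y)\le\sum_i\E V_i\le\frac43\sum_i\E[V_i\one_{|W_i|\le2}]\le C\sum_{l=1}^j\sum_i\E\big[\one_{|W_i|\le2}\langle\nabla^lg(\tilde Y),h_i^{\otimes l}\rangle^2\big].
\]
Fix $l$, and view $N=\nabla^lg(\tilde Y)$ as a linear map from vectors to tensors of order $l-1$. By \eqref{eq:cutoff} and \eqref{eq:cols}, $\|h_i\|\le C|\Delta_i|D^{-1/2}$ and $\|h_i-\Delta_i\Psi'(Z)\sigma_i\|\le C\Delta_i^2\|\sigma_i\|^2$. Hence
\[
\langle N,h_i^{\otimes l}\rangle^2\le\|h_i\|^{2l-2}\|Nh_i\|^2\le CD^{-(l-1)}(1+|\Delta_i|)^{2l+2}\big(\|N\Psi'(Z)\sigma_i\|^2+\|N\|^2\|\sigma_i\|^4\big).
\]
On $\{|W_i|\le2\}$ we have $\E'(1+|\Delta_i|)^{2l+2}\le C$. The last bracket does not involve $W'$, and by \eqref{eq:cols} its sum over $i$ is at most $C\|N\|^2/D$. This proves \eqref{eq:poincare}.

\paragraph{Step 2: the polynomial}
Symmetrization is linear and does not increase norms, so assume that $T$ is symmetric and $\|T\|=1$. Let $f(v)=\langle T,v^{\otimes j}\rangle$. Define $p_T(v)=\sum_{l\le m}\langle T_l,v^{\otimes l}\rangle$, with symmetric $T_l$, by the conditions
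\[
\E\nabla^l(f-p_T)(\tilde Y)=0,\qquad0\le l\le m .
\]
This system is triangular. It determines $T_m,\dots,T_0$ in turn, linearly in $T$. Since $\tilde Y$ is bounded,
\[
\max_l\|T_l\|\le C\max_{l\le m}\|\E\nabla^lf(\tilde Y)\|\le C\max_{l\le m}\|\E\tilde Y^{\otimes(j-l)}\| .
\]
For $1\le i\le j$, Lemma~\ref{lem:conc} gives $\|\E\tilde Y^{\otimes i}\|^2=\E(\tilde Y^\top\tilde Y')^i\le\E|Y^\top Y'|^i\le CD^{-1/2}$. As $j>m$, the pointwise bound on $p_T$ follows.

\paragraph{Step 3: iteration}
Let $g=f-p_T$ and $E_l=D^{-l}\E\|\nabla^lg(\tilde Y)\|^2$. For $l>m$ we have $\nabla^lg=\nabla^lf$, so $E_l\le CD^{-(m+1)}$. For $l\le m$, every entry of $\nabla^lg(\tilde Y)$ has mean zero. Applying \eqref{eq:poincare} to each entry and summing gives $E_l\le C\sum_{i=l+1}^jE_i$. By downward induction, $E_0=\E g(\tilde Y)^2\le CD^{-(m+1)}$.

Finally, $|g(Y)|\le C(1+\|Y\|)^j$ has bounded fourth moment. Hence
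\[
\E g(Y)^2\le E_0+C\,\PP(Y\ne\tilde Y)^{1/2}\le CD^{-(m+1)},
\]
which is the remaining claim. \qed

\subsection{Proof of Lemma~\ref{lem:gram}}

We adapt the barrier method of Batson, Spielman and Srivastava \cite{BSS12}. It was brought to random vectors in \cite{SV13}, and potentials with higher powers appear in \cite{ALO15}. Here the matrix gains a row and a column at each step, and we follow two potentials. The one with exponent $2$ controls the bulk of the spectrum, and the one with exponent $q$ controls the distance to the barrier.

\paragraph{Setup}
Let $\Gamma_t$ be the Gram matrix of $\psi_1,\dots,\psi_t$. Put
\[
L=16^q,\qquad\ell_t=\tfrac14-Lt\eta,\qquad\Lambda=(16\varepsilon)^{-1/3}\ge1,\qquad G_t=(\Gamma_t-\ell_tI)^{-1}.
\]
Choose $c_q$ so that $\max(L,1538)\,n\eta\le1/8$. Then $\ell_t\in[1/8,1/4]$ for $t\le n$. Call time $t$ \emph{safe} if
\[
\Gamma_t\succ\ell_tI,\qquad\tr G_t^2\le768\,t,\qquad\|G_t\|_\op\le\Lambda .
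\]
Time $0$, with empty matrices, is safe. It suffices to show that time $n$ is safe with the stated probability.

\paragraph{Moving the barrier}
Suppose that time $t-1$ is safe, and let $G=(\Gamma_{t-1}-\ell_tI)^{-1}$. Its eigenvalues are positive and at most the corresponding eigenvalues of $G_{t-1}$. By convexity of $x\mapsto x^{-a}$,
\begin{equation}\label{eq:shift}
\tr G^a\le\tr G_{t-1}^a-aL\eta\tr G^{a+1}.
\end{equation}
Let $\Phi$ have columns $\psi_1,\dots,\psi_{t-1}$. For integers $a\ge1$ put
\[
v=\Phi^\top\psi_t,\qquad M_a=\Phi G^a\Phi^\top,\qquad\zeta_a=v^\top G^av=\psi_t^\top M_a\psi_t .
\]
The nonzero eigenvalues of $M_a$ are those of $G^a\Gamma_{t-1}=G^{a-1}+\ell_tG^a$. It follows that
\begin{equation}\label{eq:traces}
\tr M_a\le n+2\tr G^a,\qquad\max(\tr M_1,\tr M_2)\le2n+2\tr G^2\le1538\,n,
\end{equation}
and that $\varepsilon\|M_a\|_\op\le2\varepsilon\Lambda^3=1/8$ for $a\le3$.

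Call step $t$ \emph{typical} if $\|\psi_t\|^2\ge3/4$ and $\zeta_a\le\eta\tr M_a+1/8$ for $a=1,2,3$. Given $\psi_1,\dots,\psi_{t-1}$, this fails with probability at most $4\varpi$.

\paragraph{Adding a vector}
In a typical step, $\zeta_1,\zeta_2\le1/4$. The Schur complement $\kappa=\|\psi_t\|^2-\ell_t-\zeta_1$ is then at least $1/4$. Hence $\Gamma_t\succ\ell_tI$ and
\[
G_t=\bar G+\kappa^{-1}bb^\top,\qquad\bar G=\begin{pmatrix}G&0\\0&0\end{pmatrix},\qquad b=\begin{pmatrix}Gv\\-1\end{pmatrix},\qquad\|b\|^2=1+\zeta_2\le2 .
\]
Let $a\in\{2,q\}$. Expanding the power, $\tr G_t^a-\tr G^a$ is a sum of fewer than $2^a$ terms $\kappa^{-r}\prod_{i=1}^rb^\top\bar G^{k_i}b$, with $1\le r\le a$, $k_i\ge0$ and $\sum_ik_i=a-r$. By H\"older's inequality for the spectral measure of $\bar G$ at $b$,
\[
\prod_{i=1}^rb^\top\bar G^{k_i}b\le\|b\|^{2(r-1)}\,b^\top\bar G^{a-r}b\le2^{r-1}\big(\|b\|^2+b^\top\bar G^{a-1}b\big)\le2^r(1+\zeta_{a+1}).
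\]
Using \eqref{eq:shift}, \eqref{eq:traces}, $aL\ge2\cdot16^a$ and $n\eta\le1$, we obtain
\begin{equation}\label{eq:step}
\tr G_t^a\le\tr G^a+16^a(1+\zeta_{a+1})\le\tr G_{t-1}^a+16^a\big(2+\zeta_{a+1}-\eta\tr M_{a+1}\big).
\end{equation}
For $a=2$, a typical step thus increases the potential by at most $768$. So after a safe time and a typical step, time $t$ is safe unless $\|G_t\|_\op>\Lambda$.

\paragraph{Distance to the barrier}
Let $\mathcal E_t$ be the event that times $0,\dots,t-1$ are safe and steps $1,\dots,t$ are typical. The second inequality in \eqref{eq:step} does not require step $t$ to be typical. So the right side of \eqref{eq:step} is non-negative whenever time $t-1$ is safe. For $a=q$, its conditional expectation given $\psi_1,\dots,\psi_{t-1}$ is at most $\tr G_{t-1}^q+2L$, because $\E\psi\psi^\top\preceq\eta I$. Therefore
\[
\E[\one_{\mathcal E_t}\tr G_t^q]\le\E[\one_{\mathcal E_{t-1}}\tr G_{t-1}^q]+2L\le\dots\le2Lt .
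\]
By Markov's inequality, $\PP(\mathcal E_t\cap\{\|G_t\|_\op>\Lambda\})\le2Ln\Lambda^{-q}$. Summing over the first time that is not safe, the failure probability is at most $4n\varpi+2Ln^2(16\varepsilon)^{q/3}$. \qed

\subsection{Proof of Lemma~\ref{lem:hyper}}

Let $h_0=1,h_1,\dots$ be the orthonormal polynomials of $\nu$, of which there are finitely many if $\nu$ has finite support. Let $M=\sum_{i\le2m}\|h_i\|_{L_4(\nu)}^2\ge1$. We show by induction on $d$ that $\|p\|_{L_4}^2\le(4M)^l\|p\|_{L_2}^2$ whenever $\deg p\le l\le2m$. The case $d=0$ is trivial.

Almost surely $p=p_0+g$ with $g=\sum_{i\ge1}h_i(W_d)p_i$, where $p_i$ does not involve $W_d$ and $\deg p_i\le l-i$. Since $\E p_0^3g=0$ and $4|p_0g^3|\le2p_0^2g^2+2g^4$,
\[
\E p^4\le\E p_0^4+8\E p_0^2g^2+3\E g^4\le\big(\|p_0\|_{L_4}^2+4\|g\|_{L_4}^2\big)^2 .
\]
Moreover $\|g\|_{L_4}^2\le M\sum_{i\ge1}\|p_i\|_{L_4}^2$. The claim follows from the induction hypothesis and $\|p\|_{L_2}^2=\sum_i\|p_i\|_{L_2}^2$. \qed

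\end{document}
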